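\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb, amsthm, hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem*{MST}{Michael's Selection Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cstar}{\ensuremath{\mathrm{C}^{*}}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\Kt}{\widetilde{\mathrm{K}}{}^0}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\M}{\mathbb{M}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Traces and Ordered K-Theory for Topological Graph Algebras}
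\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an arbitrary topological graph $E$, we express the pairing between $\K_0(\cstar(E))$ and traces in terms of functions on the vertex space $E^0$. This describes the states on $\K_0(\cstar(E))$ and removes total disconnectedness from a theorem of Schafhauser. We then show that invariant measures on open sets of boundary paths determine the positive cone of $\K_0(\cstar(E))$: up to perforation in general, and exactly when $\dim E^0 \leq 2$. The bound on the dimension is optimal. For totally disconnected graphs, the cone has an explicit form and is unperforated, which settles two problems left open by Schafhauser.
\end{abstract}

\maketitle

\section{Introduction}

Katsura's topological graph algebras \cite{Katsura:TGA1} include the \cstar-algebras of directed graphs and the crossed products of commutative \cstar-algebras by $\Z$. Their traces were studied by Schafhauser in \cite{Schafhauser}. He identified the gauge invariant tracial states on $\cstar(E)$ with the space $T(E)$ of invariant probability measures on the vertex space $E^0$, and he proved that graphs without cycles have no other tracial states. For totally disconnected $E^0$, he also identified $T(E)$ with the state space of $\K_0(\cstar(E))$.

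The results on traces have since been extended. In particular, Christensen \cite{Christensen} described the extremal tracial weights which are not gauge invariant for second countable graphs, and showed that there are none if the graph is free. This paper concerns the K-theoretic part of the theorem. Once $E^0$ has positive dimension, different invariant measures may induce the same state, and one would like to know when they do. One would also like to recover the order on $\K_0(\cstar(E))$ along with its states. Even for totally disconnected graphs, \cite{Schafhauser} leaves open the description of the positive cone, and whether it is weakly unperforated when $E$ is minimal.

To state our results, call $(f, u) \in C_c(E^0, \R) \times C_c(E^0_\reg, \T)$ a \emph{rank pair} if
\[ e^{2\pi i f(v)} = u(v) \prod_{s(e) = v} \overline{u(r(e))} \qquad \text{for all } v \in E^0. \]
Rank pairs modulo coboundaries form a group $R(E)$ (Definition \ref{defn:RankPair}), and each $\mu \in T(E)$ defines a homomorphism $[f, u] \mapsto \int f \, d\mu$ on it. The gauge invariant ideals of $\cstar(E)$ are topological graph algebras $\cstar(E_U)$, indexed by the open invariant subsets $U$ of the boundary path space $\partial E$. We call $U$ \emph{cocompact} if some compact subset of $U$ meets every orbit in $U$.

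\begin{theorem*}
Let $E$ be a topological graph.
\begin{enumerate}
  \item There is a homomorphism $\rk : \K_0(\cstar(E)) \rightarrow R(E)$ with torsion cokernel such that $\tau_*(x) = \tau(f)$ for every trace $\tau$ whenever $\rk(x) = [f, u]$. It is surjective if $\dim E^0 \leq 2$ and bijective if $\dim E^0 \leq 1$.
  \item If $\cstar(E)$ has an approximate unit of projections, the state space of $\K_0(\cstar(E))$ is affinely homeomorphic to the image of $T(E)$ in $\operatorname{Hom}(R(E), \R)$.
  \item If $\dim E^0 \leq 2$, then $x \in \K_0(\cstar(E))$ is positive if and only if, for some cocompact open invariant set $U \subseteq \partial E$, it lifts to a class in $\K_0(\cstar(E_U))$ whose rank has strictly positive integral against every non-zero invariant Radon measure on $U$. For arbitrary $E$, this condition is necessary for $x \geq 0$, and it implies $nx \geq 0$ for some $n \geq 1$.
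  \item If $E^0$ is totally disconnected, the positive cone of $\K_0(\cstar(E))$ consists of the classes of the functions $v \mapsto a(v) - \sum_{s(e) = v} b(e)$, where $a \in C_c(E^0, \N)$, $b \in C_c(E^1, \N)$, and $b \leq a \circ r$. Moreover, $nx \geq 0$ with $n \geq 1$ implies $x \geq 0$.
\end{enumerate}
\end{theorem*}

Both the surjectivity in (1) and the equivalence in (3) fail in dimension three (Examples \ref{ex:NotOnto} and \ref{ex:Perforation}). The hypothesis in (2) is the one under which states on $\K_0$ are defined in \cite{Schafhauser}. It holds whenever $E^0$ is compact or totally disconnected.

The positive cone was computed for discrete graphs by Tomforde \cite{Tomforde} and for homeomorphisms of zero-dimensional compact metric spaces by Boyle and Handelman \cite{BoyleHandelman}; part (4) contains both results. In positive dimension, the closest results we know of assume minimality. For minimal homeomorphisms of infinite, finite-dimensional compact metric spaces, the order is determined by traces as a consequence of $\mathcal{Z}$-stability \cite{TomsWinter}, and this can fail in infinite dimension \cite{GiolKerr}. Minimal surjective non-injective local homeomorphisms of such spaces give purely infinite algebras \cite{CarlsenThomsen, GeffenHuaKranz}. Part (3) places no restriction on the dynamics.

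The map $\rk$ is obtained by representing classes by paths of unitaries over $E^0$ and taking determinants. For crossed products, this use of the determinant of de la Harpe and Skandalis \cite{HarpeSkandalis} is due to Exel \cite{Exel} and Pimsner \cite{Pimsner}. When $s$ is not injective, there is an additional obstruction to realizing a rank pair, and we show that it is torsion.

For (3), the Hahn--Banach Theorem provides a representative $(f, u)$ with $f \geq 0$, as in Schwartzman's construction of cross-sections to flows \cite{Schwartzman}. We then build a projection of that rank, modelled on the projections of Rieffel \cite{Rieffel} and those which Connes attaches to transversals \cite{Connes}. The main task is to round $f$ to a non-negative integer at each point, compatibly with the branching of the shift. What remains is to choose a point in a Grassmannian continuously over $\partial E$. This is possible in dimension two because complex Grassmannians are simply connected.

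Sections 2 and 3 collect what we need about $\cstar(E)$ and $\partial E$. Parts (1) and (2) are proved in Section 4, part (3) in Sections 5 and 6, and part (4) in Section 7.

Our conventions for graphs are those of \cite{Schafhauser}, and $0 \in \N$. Spaces are locally compact and Hausdorff, with no countability assumption. We write $\dim X \leq d$ if every compact subset of $X$ has covering dimension at most $d$; the one-point compactification $X^+$ then satisfies the same bound. The group $C_c(X, \T)$ consists of the continuous functions $u : X \rightarrow \T$ for which $\supp(u)$, the closure of $\{u \neq 1\}$, is compact. Such functions are extended by $1$ to any space containing $X$ as an open set. We will need the following case of \cite[Theorem 1.2]{Michael}.

\begin{MST}
Let $X$ be compact with $\dim X \leq 2$, and let $\Phi$ be a lower semicontinuous map from $X$ to the non-empty closed subsets of a Banach space. If the sets $\Phi(x)$ are path connected, simply connected, and uniformly locally contractible with constants independent of $x$, then $\Phi$ has a continuous selection.
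\end{MST}

\section{Topological Graph Algebras}

In a topological graph $E = (E^0, E^1, r, s)$, the map $r : E^1 \rightarrow E^0$ is continuous and $s : E^1 \rightarrow E^0$ is a local homeomorphism. The largest open subset of $E^0$ over which $r$ is proper and surjective is denoted $E^0_\reg$. Let $H(E)$ be the \cstar-correspondence over $C_0(E^0)$ obtained by completing $C_c(E^1)$, and let $(\pi^0, \pi^1)$ be its universal representation in the Toeplitz algebra $\mathcal{T}(E)$. We usually suppress $\pi^0$.

Let $\varphi : C_0(E^0_\reg) \rightarrow \mathcal{T}(E)$ be the left action on $H(E)$ followed by the map $\xi \otimes \eta^* \mapsto \pi^1(\xi)\pi^1(\eta)^*$ on compact operators. Then $j(a) = a - \varphi(a)$ is a $\ast$-homomorphism orthogonal to $\varphi$, and $\cstar(E) = \mathcal{T}(E)/I$, where $I$ is the ideal generated by the image of $j$. By \cite[Section 6]{Katsura:TGA1}, $\cstar(E)$ is nuclear, the maps $\pi^0 : C_0(E^0) \rightarrow \mathcal{T}(E)$ and $j : C_0(E^0_\reg) \rightarrow I$ induce isomorphisms on K-theory, and the extension gives an exact sequence
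\begin{equation}\label{eqn:Sequence}
  \K^0(E^0_\reg) \xrightarrow{\iota - [E]} \K^0(E^0) \xrightarrow{\pi^0_*} \K_0(\cstar(E)) \xrightarrow{\partial} \K^1(E^0_\reg) \xrightarrow{\iota - [E]} \K^1(E^0).
\end{equation}
Here $\iota$ is extension by zero and $[E] = s_! r^*$. For a local homeomorphism $q : X \rightarrow Y$, the map $q_! : \K^*(X) \rightarrow \K^*(Y)$ is induced by the correspondence obtained by completing $C_c(X)$ over $C_0(Y)$. It commutes with exterior products and with restriction to closed subsets of $Y$, and it is extension by zero when $q$ is injective.

We identify $\K_0$ with the fundamental group of the stable unitary group, a projection $p$ corresponding to the loop $e^{2\pi i t p}$. In this picture, $\partial$ lifts a loop to a path in the Toeplitz algebra and takes its endpoint.

A \emph{trace} is a densely finite, lower semicontinuous tracial weight. If $W \subseteq E^0$ is open and relatively compact, a trace $\tau$ on $\cstar(E)$ is bounded on the hereditary subalgebra generated by $C_0(W)$. Hence $\tau$ gives a Radon measure $\mu_\tau$ on $E^0$ and a homomorphism $\tau_* : \K_0(\cstar(E)) \rightarrow \R$. For a piecewise smooth loop $(w_t)$ over one of these subalgebras,
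\begin{equation}\label{eqn:Determinant}
  \tau_*[w] = \frac{1}{2\pi i} \int_0^1 (\tau \otimes \Tr)(w_t' w_t^*) \, dt,
\end{equation}
and the right side is additive under pointwise products of paths \cite{HarpeSkandalis}.

The set $T(E)$ consists of the Radon probability measures $\mu$ on $E^0$ such that
\[ \int \sum_{s(e) = v} g(r(e)) \, d\mu(v) \leq \int g \, d\mu \]
for all positive $g \in C_c(E^0)$, with equality if $g \in C_c(E^0_\reg)$. By \cite[Theorem 6.3]{Schafhauser}, $\tau \mapsto \mu_\tau$ maps the tracial states of $\cstar(E)$ onto $T(E)$.

We write $\Kt(X)$ for the kernel of the rank map $\K^0(X) \rightarrow C_c(X, \Z)$. Cohomology always means \v{C}ech cohomology.

\begin{lemma}\label{lem:DimensionTwo}
Suppose $\dim X \leq 2$.
\begin{enumerate}
  \item Every based map $X^+ \rightarrow SU(k)$ is null-homotopic through based maps.
  \item Every element of $\Kt(X)$ has the form $[L] - 1$ for a line bundle $L$ on $X^+$, and $c_1 : \Kt(X) \rightarrow H^2_c(X; \Z)$ is an isomorphism. Over a compact subset of $X$, every vector bundle of nowhere zero rank contains a line bundle.
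  \item For any open cover of $X$, the group $\Kt(X)$ is generated by the images of the groups $\Kt(W)$ with $W$ in the cover.
\end{enumerate}
\end{lemma}

\begin{proof}
The first two statements are standard obstruction theory, since $SU(k)$ is $2$-connected and the map $BU(1) \rightarrow BU(k)$ is $3$-connected. As $H^3_c$ vanishes on open subsets of $X$, the Mayer--Vietoris sequence gives (3) for finite covers. The general case follows by continuity.
\end{proof}

\section{The Boundary Path Space}

The space $\partial E$ consists of the infinite paths and the finite paths whose source is not in $E^0_\reg$. For a set $V$ of finite paths, let $Z(V)$ be the set of boundary paths with an initial segment in $V$. The sets $Z(V) \setminus Z(V')$, with $V$ open and $V'$ compact, form a basis for the topology, and $Z(V')$ is compact. Deleting the first edge is a local homeomorphism $\sigma : \partial E \setminus E^0 \rightarrow \partial E$. See \cite[Section 3]{Schafhauser} for these facts. For $g \in C_c(\partial E \setminus E^0)$, put
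\[ \sigma_* g(\alpha) = \sum_{\sigma(\beta) = \alpha} g(\beta). \]

Two paths $\alpha$ and $\beta$ lie in the same \emph{orbit} if $\sigma^k(\alpha) = \sigma^\ell(\beta)$ for some $k, \ell \in \N$, and a union of orbits is called \emph{invariant}. For an open invariant set $U$, let $E_U$ be the graph with vertex space $U$ and edge space $U \setminus E^0$, whose range map is the inclusion and whose source map is $\sigma$. Its set of regular vertices is $U \setminus E^0$.

There is a gauge equivariant isomorphism $\cstar(E) \cong \cstar(E_{\partial E})$ taking $a \in C_0(E^0)$ to $a \circ r$, and this algebra is the \cstar-algebra of the groupoid of $\sigma$. This is due to Yeend \cite{Yeend}; see \cite{Katsura:SGDS} for arbitrary graphs. By \cite[Theorem 3.19]{Katsura:TGA3} applied to $E_{\partial E}$, the map $U \mapsto \cstar(E_U)$ is an order isomorphism from the open invariant sets onto the gauge invariant ideals. In particular, $E$ is minimal exactly when $\emptyset$ and $\partial E$ are the only open invariant sets.

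A Radon measure $\nu$ on $U$ is \emph{invariant} if $\int g \, d\nu = \int \sigma_* g \, d\nu$ for all $g \in C_c(U \setminus E^0)$. Composing it with the conditional expectation onto $C_0(U)$ gives a trace on $\cstar(E_U)$.

\begin{lemma}\label{lem:BoundaryDimension}
If $\dim E^0 \leq d$, then $\dim \partial E \leq d$.
\end{lemma}

\begin{proof}
We use standard properties of covering dimension for compact spaces \cite[Chapter 3]{Engelking}. Since $s : E^k \rightarrow E^0$ is a local homeomorphism, the finite sum theorem gives $\dim E^k \leq d$. By \cite[Proposition 3.3]{Schafhauser}, $\partial E$ is the projective limit of the spaces $\partial E_n$ of boundary paths truncated at length $n$. Length defines a finite filtration of $\partial E_n$ by closed sets, and a compact subset of the $k$th stratum embeds in $E^k$. A compact space has dimension at most $d$ if this holds for some closed subset and for all closed sets disjoint from it. So $\dim \partial E_n \leq d$ by induction on the strata. Finally, each compact subset of $\partial E$ is the projective limit of its images in the spaces $\partial E_n$.
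\end{proof}

Call $f \in C_c(U, \R)$ \emph{full} if $f \geq 0$ and $f$ does not vanish identically on any orbit in $U$. Such a function generates $\cstar(E_U)$ as an ideal.

\begin{lemma}\label{lem:HahnBanach}
Let $U$ be a cocompact open invariant set and let $f \in C_c(U, \R)$. If $\int f \, d\nu > 0$ for every non-zero invariant Radon measure $\nu$ on $U$, then $f - g + \sigma_* g$ is full for some $g \in C_c(U \setminus E^0, \R)$.
\end{lemma}

\begin{proof}
Let $P \subseteq C_c(U, \R)$ be the cone of sums of a non-negative function and a function of the form $g - \sigma_* g$. Fix a full function $\phi$. By a partition of unity, every $h \in C_c(U, \R)$ is a finite sum of functions $h_i$ such that $\sigma_*^k h_i = \sigma_*^\ell h_i'$ for some $k, \ell$ and some $h_i'$ compactly supported in $\{\phi > 0\}$. Hence $t\phi - h \in P$ for large $t$.

It suffices to show $f - \varepsilon \phi \in P$ for some $\varepsilon > 0$. Suppose not. Then $-\phi \notin P$, so $q(h) = \inf \{ t : t\phi - h \in P \}$ is a finite sublinear functional, and $q(-f) \geq 0$. Choose a linear functional $\nu \leq q$ with $\nu(-f) = q(-f)$. It is non-negative on $P$ and satisfies $\nu(\phi) = 1$. So it is a non-zero invariant Radon measure with $\int f \, d\nu \leq 0$, a contradiction.
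\end{proof}

\section{Rank Pairs and States on K-Theory}

For $g \in C_c(E^0_\reg, \R)$ and $u \in C_c(E^0_\reg, \T)$, define functions on $E^0$ by
\[ \psi(g)(v) = \sum_{s(e) = v} g(r(e)) \qquad \text{and} \qquad \psi^\times(u)(v) = \prod_{s(e) = v} u(r(e)). \]

\begin{definition}\label{defn:RankPair}
A \emph{rank pair} on $E$ is a pair $(f, u) \in C_c(E^0, \R) \times C_c(E^0_\reg, \T)$ with $e^{2\pi i f} = u \, \overline{\psi^\times(u)}$. The \emph{coboundary} of $g \in C_c(E^0_\reg, \R)$ is the rank pair $(g - \psi(g), e^{2\pi i g})$. We write $R(E)$ for the group of rank pairs modulo coboundaries, and $[f, u]$ for the class of $(f, u)$.
\end{definition}

For example, if $E$ is given by rotation of the circle through $\vartheta$ turns, then $R(E)$ is generated by $[1, 1]$ and $[\vartheta, z]$.

To define $\rk$, we need a concrete picture of $\K_0(\cstar(E))$. For a compact set $K \subseteq E^0_\reg$, let $C_K$ be the algebra of continuous functions on $E^0$ supported in $K$. A \emph{frame} over $K$ is a compactly supported continuous map $\xi = (\xi_1, \ldots, \xi_n) : E^1 \rightarrow \R^n$ such that
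\[ \langle \xi(e), \xi(e') \rangle = \delta_{e, e'} \qquad \text{whenever } r(e) \in K \text{ and } s(e) = s(e'). \]
To obtain one, choose $\xi_i$ with $s$ injective on each $\supp(\xi_i)$ and $\sum_i \xi_i^2 = 1$ on the compact set $r^{-1}(K)$. Let $T$ be the row $(\pi^1(\xi_1), \ldots, \pi^1(\xi_n))$. For $a \in C_K$, we have $\varphi(a)TT^* = \varphi(a)$, and $T^* \varphi(a) T$ is the matrix function
\[ \lambda(a)(v) = \sum_{s(e) = v} a(r(e)) \, \xi(e)\xi(e)^*. \]
Therefore
\[ \tilde{\rho} \begin{pmatrix} a & b \\ c & d \end{pmatrix} = \begin{pmatrix} \varphi(a) & \varphi(b)T \\ T^*\varphi(c) & \lambda(d) \end{pmatrix} \]
defines a $\ast$-homomorphism $\M_2(C_K) \rightarrow \M_{1+n}(\mathcal{T}(E))$. Let $\rho$ be the induced map into $\M_{1+n}(\cstar(E))$, where $\varphi(a) = a$. We extend all of these maps to unitizations and matrices without changing notation.

Let $u \in 1 + \M_k(C_K)$ be a unitary and let $R_t$ be rotation of the plane through the angle $\pi t/2$. The path
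\[ \omega_t(u) = \diag(u, 1) \, R_t \diag(u^*, 1) \, R_t^*, \qquad 0 \leq t \leq 1, \]
has determinant $1$ and joins $1$ to $\diag(u, u^*)$. So $\rho(\omega_t(u))$ joins $1$ to $u \oplus \lambda(u)^*$.

\begin{definition}
A \emph{K-cycle} $(u, \xi, w)$ consists of $u$ and $\xi$ as above and a path $(w_t)$ of unitary matrix functions on $E^0$ from $1$ to $u \oplus \lambda(u)^* \oplus 1$, all equal to $1$ off a fixed compact set. Its \emph{class} is the element of $\K_0(\cstar(E))$ given by the loop $(\rho(\omega_t(u)) \oplus 1)^* w_t$. Its \emph{rank pair} is $(f_1, \det u)$, where $(f_t)$ is the continuous path with $\det w_t = e^{2\pi i f_t}$ and $f_0 = 0$.
\end{definition}

This is a rank pair because $\det \lambda(u) = \psi^\times(\det u)$. We freely reorder coordinates, pad unitaries by $1$, and pad frames by $0$; these operations change neither the class nor the rank pair. Multiplying $w$ by a loop of class $z \in \K^0(E^0)$ adds $\pi^0_*(z)$ to the class and adds the rank of $z$ to $f_1$.

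\begin{lemma}\label{lem:Deformation}
Without changing the class of a K-cycle $(u, \xi, w)$, we may
\begin{enumerate}
  \item replace $\xi$ by any frame over a larger compact set, keeping the rank pair;
  \item add any coboundary to the rank pair;
  \item replace $u$ by any unitary homotopic to it through unitaries supported in a fixed compact subset of $E^0_\reg$. This changes the rank pair by a coboundary, which is trivial if the determinant is constant along the homotopy.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a continuous path $(u_y, \xi^y)$, $0 \leq y \leq 1$, of unitaries and frames over a fixed compact set, starting at $(u, \xi)$. Put $W_y = u_y \oplus \lambda(u_y)^* \oplus 1$, using the frame $\xi^y$. The paths $w^y_t = w_t W_0^* W_{yt}$ give K-cycles whose loops are homotopic. If $\det u_y = e^{2\pi i g_y} \det u$ with $g_0 = 0$, the rank pair changes by the coboundary of $g_1$. For (1), join $\xi$ to the new frame $\xi'$ by $(\sqrt{1 - y} \, \xi, \sqrt{y} \, \xi')$. Part (3) follows after enlarging the compact set by (1). For (2), take $u_y = u \diag(e^{2\pi i y g}, 1, \ldots, 1)$.
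\end{proof}

\begin{lemma}\label{lem:Cycles}
The class of $u \oplus \lambda(u)^*$ in $\K^1(E^0)$ is $(\iota - [E])[u]$, so $u$ occurs in a K-cycle exactly when this class vanishes. If $x$ is the class of $(u, \xi, w)$, then $\partial x = [u]$. Every element of $\K_0(\cstar(E))$ is the class of a K-cycle.
\end{lemma}

\begin{proof}
The path $\tilde{\rho}(\omega_t(u))$ ends at $\varphi(u) \oplus \lambda(u)^*$. Since $j(u) = \varphi(u)^* u$, we have $[j(u)] = [u] - [\lambda(u)]$ in $\K_1(\mathcal{T}(E))$, which is the first claim. The loop of a K-cycle lifts to the path $(\tilde{\rho}(\omega_t(u)) \oplus 1)^* w_t$, which ends at $j(u) \oplus 1$. This is the second claim.

Given $x$, choose $u$ with $[u] = \partial x$. By \eqref{eqn:Sequence}, $u$ occurs in a K-cycle, whose class differs from $x$ by an element in the image of $\pi^0_*$. Multiplying $w$ by a loop removes the difference.
\end{proof}

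\begin{lemma}\label{lem:Torsion}
If $(f, u)$ is a rank pair, then $(\iota - [E])[u]$ is torsion. It is zero if $\dim E^0 \leq 2$.
\end{lemma}

\begin{proof}
The determinant of $u \oplus \lambda(u)^*$ is $e^{2\pi i f}$, which is null-homotopic. The second claim now follows from Lemma \ref{lem:DimensionTwo}(1). For the first, recall that the Chern character is a rational isomorphism, that its component of degree one is given by the determinant, and that a scalar unitary has no other components. So it is enough to show that the Chern character of $[E][u]$ is concentrated in degree one.

Choose a frame $\xi$ over $\supp(u)$ with $n$ even. Let $X = \{ e \in E^1 : u(r(e)) \neq 1 \}$ and $z = [u \circ r] \in \K^1(X)$, so that $[E][u] = s_!(z)$. Define
\[ q_t : X \times \R^n \rightarrow E^0 \times \R^n, \qquad q_t(e, y) = \Big( s(e), \; t\xi(e) + \frac{y}{1 + 2t|y|} \Big). \]
The map $(e, y, t) \mapsto (q_t(e, y), t)$ is a local homeomorphism over $[0, 1]$, and hence $(q_0)_! = (q_1)_!$. We have $q_0 = s \times \operatorname{id}$. The map $q_1$ is injective, because balls of radius $1/2$ about orthonormal vectors are disjoint. If $b \in \K^0(\R^n)$ is the Bott class, then $s_!(z) \times b$ is therefore the extension by zero of $z \times b$ along an open embedding. So its Chern character lies in degree $n + 1$, and that of $s_!(z)$ lies in degree one.
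\end{proof}

\begin{theorem}\label{thm:Rank}
Sending the class of a K-cycle to the class of its rank pair defines a homomorphism $\rk : \K_0(\cstar(E)) \rightarrow R(E)$ with torsion cokernel. If $\rk(x) = [f, u]$, then
\begin{equation}\label{eqn:Pairing}
  \tau_*(x) = \int f \, d\mu_\tau
\end{equation}
for every trace $\tau$ on $\cstar(E)$. If $\dim E^0 \leq 2$, then $\rk$ is surjective with kernel $\pi^0_*(\Kt(E^0))$. If $\dim E^0 \leq 1$, then $\rk$ is bijective.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:Deformation}(1), two K-cycles can be given a common frame, and both the class and the rank pair are then additive under direct sums. Every class occurs, so to see that $\rk$ is well defined we need only consider a K-cycle of class zero. There $[u] = 0$ by Lemma \ref{lem:Cycles}, and Lemma \ref{lem:Deformation}(3) lets us assume $u = 1$. Now $w$ is a loop in the kernel of $\pi^0_*$, so its class is $(\iota - [E])z$ for some $z \in \K^0(E^0_\reg)$. The rank pair is then the coboundary of the rank of $z$.

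By Lemma \ref{lem:Deformation}(2), any representative $(f, u)$ of $\rk(x)$ is the rank pair of a K-cycle of class $x$. We may take its path $w$ to be piecewise smooth. In \eqref{eqn:Determinant}, the path $w$ contributes $\int f \, d\mu_\tau$. The path $\rho(\omega_t)$ contributes zero, since $\omega_t$ has determinant $1$ and every bounded trace on $\M_2(C_K)$ is an integral of the matrix trace. This proves \eqref{eqn:Pairing}.

Let $(f, u)$ be any rank pair. By Lemmas \ref{lem:Cycles} and \ref{lem:Torsion}, there is a K-cycle with rank pair $(f', u^k)$ for some $f'$ and some $k \geq 1$, and we may take $k = 1$ if $\dim E^0 \leq 2$. The function $kf - f'$ belongs to $C_c(E^0, \Z)$. After multiplying $w$ by a loop of this rank, the rank pair is $(kf, u^k)$. So $k[f, u]$ is in the image of $\rk$.

Clearly $\rk$ vanishes on $\pi^0_*(\Kt(E^0))$. Suppose $\dim E^0 \leq 2$ and $\rk(x) = 0$. Choose a K-cycle for $x$ with rank pair $(0, 1)$. By Lemma \ref{lem:DimensionTwo}(1), applied to $\{u \neq 1\}$, and Lemma \ref{lem:Deformation}(3), we may assume $u = 1$. Then $w$ is a loop of rank zero. Finally, $\Kt(E^0) \cong H^2_c(E^0; \Z)$ vanishes if $\dim E^0 \leq 1$.
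\end{proof}

When $\cstar(E)$ has an approximate unit of projections, a \emph{state} on $\K_0(\cstar(E))$ is a positive homomorphism to $\R$ whose supremum over the projections in $\cstar(E)$ is $1$. Spaces of homomorphisms carry the topology of pointwise convergence.

\begin{corollary}\label{cor:States}
Suppose $\cstar(E)$ has an approximate unit of projections. Composition with $\rk$ is an affine homeomorphism from the image of $T(E)$ in $\operatorname{Hom}(R(E), \R)$ onto the state space of $\K_0(\cstar(E))$. In particular, $\mu, \mu' \in T(E)$ induce the same state if and only if $\int f \, d\mu = \int f \, d\mu'$ for every rank pair $(f, u)$.
\end{corollary}

\begin{proof}
Since $\rk$ has torsion cokernel, composition with $\rk$ is a topological embedding of $\operatorname{Hom}(R(E), \R)$. By \eqref{eqn:Pairing}, it carries the image of $T(E)$ onto the set of states induced by tracial states. As $\cstar(E)$ is exact, these are all the states by \cite{BlackadarRordam, Haagerup}; see \cite[Section 7]{Schafhauser}.
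\end{proof}

If $E^0$ is totally disconnected, the pairs $(f, 1)$ with $f \in C_c(E^0, \Z)$ already determine the weak* topology on $T(E)$, and we recover \cite[Theorem 7.2]{Schafhauser}.

\begin{example}\label{ex:NotOnto}
Let $P$ be the real projective plane, and set
\[ E^0 = [0, 1] \sqcup (P \times \T) \qquad \text{and} \qquad E^1 = (S^2 \sqcup P \sqcup P) \times (0, 1). \]
Let $s(y, t) = (\bar{y}, e^{2\pi i t})$, where $\bar{y}$ is the image of $y$ in $P$. Let $r(y, t) = t$ on the sphere and $r(y, t) = 1 - t$ on the two copies of $P$. Then $E^0_\reg = (0, 1)$.

Choose $f \in C([0, 1], \R)$ vanishing near $0$ with $f(1 - t) = 1 - f(t)$. Extend it by zero and put $u = e^{2\pi i f}$. Then $\psi^\times(u) = 1$, so $(f, u)$ is a rank pair. The class $[u]$ generates $\K^1(E^0_\reg)$ and $\iota[u] = 0$. On the other hand, $[E][u]$ is the product of $(1 + [L]) - 2$ with a generator of $\K^1(\T)$, where $L$ is the non-trivial complex line bundle on $P$. This class has order two.

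Hence if $\rk(x) = [f', u']$, the winding number $f'(1) - f'(0)$ of $u'$ is even. The point masses at $0$ and $1$ belong to $T(E)$, and $f(1) - f(0) = 1$. So no class in $\K_0(\cstar(E))$ pairs with traces as $f$ does.
\end{example}

\section{The Positive Cone up to Perforation}

We now apply Theorem \ref{thm:Rank} to the graphs $E_U$, for which $\psi = \sigma_*$.

\begin{definition}
A class $x \in \K_0(\cstar(E))$ is \emph{tracially positive} if there are a cocompact open invariant set $U \subseteq \partial E$, possibly empty, and a lift $x' \in \K_0(\cstar(E_U))$ of $x$ with $\rk(x') = [f, u]$, such that $\int f \, d\nu > 0$ for every non-zero invariant Radon measure $\nu$ on $U$.
\end{definition}

By Lemma \ref{lem:HahnBanach}, the function $f$ may then be chosen full.

The ideal $\cstar(E_U)$ is not known in advance to contain any projections, so we will work with the Cuntz semigroup. Write $d_\tau(a) = \lim_n \tau(a^{1/n})$. We use the following consequence of \cite[Proposition 2.2.6]{Robert} and the identification of the functionals on the Cuntz semigroup of an exact \cstar-algebra with its lower semicontinuous tracial weights \cite{ElliottRobertSantiago, Haagerup}.

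\begin{lemma}\label{lem:Comparison}
Let $a$ and $b$ be positive elements of a stable exact \cstar-algebra, with $a$ full. Suppose there is $0 < c < 1$ such that $d_\tau(b) \leq c \, d_\tau(a)$ for every trace $\tau$. For each $\varepsilon > 0$, there are $k \geq 1$ and a $k \times k$ matrix $v$ such that $vv^* = (b - \varepsilon)_+^{\oplus k}$ and $v^*v$ lies in the hereditary subalgebra generated by $a^{\oplus k}$.
\end{lemma}

Only densely finite weights need to be tested here, since fullness gives $d_\tau(a) = \infty$ for all others.

\begin{theorem}\label{thm:RationalOrder}
Let $E$ be a topological graph and let $x \in \K_0(\cstar(E))$. If $x \geq 0$, then $x$ is tracially positive. If $x$ is tracially positive, then $nx \geq 0$ for some $n \geq 1$.
\end{theorem}

\begin{proof}
Suppose $x = [p]$. The gauge translates of $p$ are homotopic to $p$, so the ideal generated by its entries is $\cstar(E_U)$ for some $U$. The ideals generated by $C_0(W)$, for relatively compact open sets $W \subseteq U$, form a directed family with dense union. One of them contains the entries of the projection $p$, so $U$ is cocompact. Every non-zero trace on $\cstar(E_U)$ is non-zero on the full projection $p$. By \eqref{eqn:Pairing}, $x$ is tracially positive.

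For the second statement, let $x' \in \K_0(\cstar(E_U))$ have rank $[f, u]$ with $f$ full, and put $B = \cstar(E_U) \otimes \mathbb{K}$. As the multiplier algebra $M(B)$ has trivial K-theory, $x'$ is the index of a contraction $F \in M(B)$ which is unitary modulo $B$. For $0 < t < 1$, the elements
\[ a_t = (t - F^*F)_+ \qquad \text{and} \qquad b_t = (t - FF^*)_+ \]
lie in the Pedersen ideal of $B$. We may assume every $a_t$ is full. Indeed, we can add to $F$ the summand $1 - \phi \otimes e_{11}$ of index zero, where $\phi \in C_c(U, [0, 1])$ is $1$ on $\supp(f)$.

Let $\chi : [0, 1] \rightarrow [0, 1]$ be continuous, equal to $1$ near $0$, and zero on $[t, 1]$. Put $g(y) = ((1 - \chi(y))/y)^{1/2}$ and $F_\chi = Fg(F^*F)$. Then $F_\chi$ has index $x'$, and the usual formula for the index map gives
\[ \tau_*(x') = \tau(1 - F_\chi^*F_\chi) - \tau(1 - F_\chi F_\chi^*) = \tau(\chi(F^*F)) - \tau(\chi(FF^*)) \]
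for every trace $\tau$. Letting $\chi$ increase to the indicator function of $[0, t)$, we obtain
\[ d_\tau(a_t) - d_\tau(b_t) = \tau_*(x') = \tau(f). \]
The Pedersen ideal is contained in the algebraic ideal generated by $f$. So there is a constant $C \geq 1$ with $d_\tau(b_{1/2}) \leq d_\tau(a_{1/2}) \leq 4\tau(a_{3/4}) \leq C\tau(f)$ for all $\tau$.

Fix an integer $n \geq C + 1$ and numbers $0 < t_0 < \cdots < t_n = 1/2$. Put
\[ a = \bigoplus_{i=1}^n a_{t_{i-1}}, \qquad b = \bigoplus_{i=1}^n b_{t_i}, \qquad G = \bigoplus_{i=1}^n F(F^*F - t_{i-1})_+. \]
The difference $d_\tau(a) - d_\tau(b)$ telescopes to $n\tau(f) + d_\tau(b_{t_0}) - d_\tau(b_{t_n}) \geq \tau(f)$, while $d_\tau(a) \leq nC\tau(f)$. So Lemma \ref{lem:Comparison} applies. Choose $k$ and $v$ as there, for some $\varepsilon < \min_i (t_i - t_{i-1})$.

The operator $H = G^{\oplus k} + v$ has index $knx'$. Since $Ga = 0$, we have $G^{\oplus k}v^* = 0$. Hence $HH^*$ is a direct sum of copies of the operators
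\[ FF^*(FF^* - t_{i-1})_+^2 + (t_i - \varepsilon - FF^*)_+, \]
each of which is invertible. So $knx'$ is the class of the projection $1 - H^*(HH^*)^{-1}H$.
\end{proof}

\section{Graphs of Dimension at Most Two}

In this section, we remove the multiple from Theorem \ref{thm:RationalOrder} when $\dim E^0 \leq 2$. Fix an open invariant set $U \subseteq \partial E$. Rank pairs are taken on $E_U$, and orbits are those contained in $U$. We first put rank pairs in a normal form; this step does not use the dimension.

\begin{lemma}\label{lem:Spreading}
Let $(f_0, u_0)$ be a rank pair with $f_0$ full. There are a representative $(f, u)$ of $[f_0, u_0]$, an integer $M \geq 1$, and $0 < \delta < 1/(6M)$ such that
\begin{enumerate}
  \item $f \geq 0$, and every orbit contains a point where $f \geq 6\delta M$,
  \item each fibre of $\sigma$ contains at most $M$ points where $u \neq 1$, and
  \item $f(\alpha) \geq 2\delta M$ whenever $u(\alpha) = e^{2\pi i \theta}$ with $4\delta M \leq \theta \leq 1 - \delta$.
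\end{enumerate}
\end{lemma}

\begin{proof}
Let $S = \supp(u_0)$, and let $\Omega$ be the union of the images of $\{f_0 > 0\}$ under the maps $\sigma^\ell$, $\ell \in \N$. This set is open, and every point of $U$ has a forward iterate in it. Choose finitely many non-negative functions $\phi_i$, compactly supported in $\sigma^{-k_i}(\Omega)$ for some $k_i \in \N$, whose sum $\phi$ is strictly positive on $S$. Put
\[ g' = \sum_i \sum_{\ell < k_i} 2^\ell \sigma_*^\ell \phi_i \qquad \text{and} \qquad \phi' = \sum_i 2^{k_i} \sigma_*^{k_i} \phi_i. \]
Then $g' - \sigma_* g' = (g' + \phi - \phi')/2$, and $\supp(\phi')$ is a compact subset of $\Omega$. By compactness, there are $n \in \N$ and $\chi \in C_c(U \setminus E^0, [0, 1])$ such that $\sum_{\ell \leq n} Q^\ell f_0 > 0$ on $\supp(\phi')$, where $Qh = \sigma_*(\chi h)$. Let $M \geq 1$ bound the size of the fibres of $\sigma$ on the compact set $S \cup \supp(g') \cup \supp(\chi)$.

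With $\varepsilon = 1/(4M)$, put
\[ G = \sum_{\ell = 0}^n \varepsilon^\ell Q^\ell f_0 \qquad \text{and} \qquad g = \chi \sum_{\ell = 0}^{n-1} \varepsilon^{\ell + 1} Q^\ell f_0. \]
Then $f_0 + \sigma_* g = G$ and $0 \leq g \leq \varepsilon G$. Choose $\eta > 0$ with $\eta\phi' \leq G/2$, and let $t = g - \eta g'$. Subtracting the coboundary of $t$ gives $u = u_0 e^{-2\pi i t}$ and
\[ f = G - g + \tfrac{\eta}{2}(g' + \phi - \phi') \geq \tfrac{1}{2} G + \tfrac{\eta}{2}(g' + \phi). \]
In particular, $f$ is full, $f > 0$ on $S$, $f \geq 2Mt$, and $f \geq -t/2$. Condition (2) holds by the choice of $M$.

The saturations of the sets $\{f > c\}$, $c > 0$, are open and cover the compact set $\supp(f)$, which meets every orbit. So (1) holds for small $\delta$. We may also arrange $f \geq 2\delta M$ on $S$. If $\alpha \notin S$ satisfies the hypothesis of (3), then $t(\alpha) \geq \delta$ or $t(\alpha) \leq -4\delta M$. In both cases $f(\alpha) \geq 2\delta M$.
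\end{proof}

For $(f, u)$ as in Lemma \ref{lem:Spreading}, call $\theta$ an \emph{argument} at $\alpha$ if $\theta \in [-2\delta, 1 - \delta]$ and $u(\alpha) = e^{2\pi i \theta}$. Each point has one or two arguments. If $\theta$ is an argument at $\alpha$ and $\theta_\beta$ is an argument at $\beta$ for each $\beta \in \sigma^{-1}(\alpha)$, then
\begin{equation}\label{eqn:Rounding}
  f(\alpha) - \theta + \sum_{\sigma(\beta) = \alpha} \theta_\beta \in \N.
\end{equation}
Indeed, this number is an integer, and the sum is at least $-2\delta M$. If $\theta < 4\delta M$, the number exceeds $-6\delta M > -1$. Otherwise, it is at least $-\theta > -1$ by (3).

\begin{lemma}\label{lem:NormalForm}
Let $(f_0, u_0)$ be a rank pair with $f_0$ full. There are a representative $(f_1, u_1)$ of $[f_0, u_0]$, a compact set $K \subseteq U \setminus E^0$, and a continuous function $a : K \rightarrow [0, 1]$ such that
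\begin{enumerate}
  \item $\supp(u_1)$ lies in the interior of $K$, and $u_1 = e^{2\pi i a}$ on $K$,
  \item for every $\alpha \in U$,
  \[ m(\alpha) := f_1(\alpha) - 1_K(\alpha) a(\alpha) - \sum_{\beta \in K, \, \sigma(\beta) = \alpha} (1 - a(\beta)) \in \N, \]
  \item every orbit meets $K \cup \{m > 0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $(f, u)$, $M$, and $\delta$ from Lemma \ref{lem:Spreading}. Let $\theta^-(\alpha)$ and $\theta^+(\alpha)$ be the smallest and largest arguments at $\alpha$, and let $K$ be the compact set where they differ. On $K$, the function $\theta^-$ is continuous with values in $[-2\delta, -\delta]$, and $\theta^+ = \theta^- + 1$. Let $a = \kappa \circ \theta^-$, where $\kappa : [-2\delta, -\delta] \rightarrow [0, 1]$ is continuous, equal to $0$ near $-2\delta$, and equal to $1$ near $-\delta$.

The function $g = \theta^+ - 1_K a$ is a continuous function of $u$ which vanishes where $u = 1$. Let $(f_1, u_1)$ be $(f, u)$ minus the coboundary of $g$. Then (1) holds, and
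\[ m(\alpha) = f(\alpha) - \theta^+(\alpha) + \sum_{\sigma(\beta) = \alpha} \theta^-(\beta). \]
So (2) follows from \eqref{eqn:Rounding}.

Suppose an orbit misses $K \cup \{m > 0\}$. Each of its points has a unique argument $\theta(\alpha) > -\delta$, and $\theta(\alpha) = f(\alpha) + \sum_{\sigma(\beta) = \alpha} \theta(\beta)$. By Lemma \ref{lem:Spreading}(1), the orbit contains a point where $\theta \geq 5\delta M$. At any such point $\alpha$, we have $u(\alpha) \neq 1$, so $\sigma(\alpha)$ is defined, and
\[ \theta(\sigma(\alpha)) \geq f(\sigma(\alpha)) + \theta(\alpha) - \delta M \geq 4\delta M. \]
Lemma \ref{lem:Spreading}(3) now gives $f(\sigma(\alpha)) \geq 2\delta M$, and hence $\theta(\sigma(\alpha)) \geq \theta(\alpha) + \delta M$. Iterating contradicts $\theta < 1$.
\end{proof}

\begin{proposition}\label{prop:Projection}
Suppose $\dim U \leq 2$. If $x \in \K_0(\cstar(E_U))$ and $\rk(x) = [f_0, u_0]$ with $f_0$ full, then $x \geq 0$.
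\end{proposition}

\begin{proof}
Write $(f, u)$ for the representative given by Lemma \ref{lem:NormalForm}, and let $K$, $a$, and $m$ be as there. Fix a frame $\xi$ over $K$ with values in $\R^n$, and an integer $N \geq 1 + n + \sup m$. We first construct a projection of the correct rank and then adjust its class.

\emph{Step 1: a logarithm.} Regard $\mathbb{C} \oplus \mathbb{C}^n$ as a subspace of $\mathbb{C}^N$. At a point $\alpha \in U$, we mark the following vectors and assign values to them:
\begin{itemize}
  \item if $\alpha \in K$, the vector $(1, 0)$, with value $a(\alpha)$;
  \item for each $\beta \in K \cap \sigma^{-1}(\alpha)$, the vector $(0, \xi(\beta))$, with value $1 - a(\beta)$.
\end{itemize}
The marked vectors are orthonormal. Let $\Phi(\alpha)$ be the set of self-adjoint matrices which have each marked vector as an eigenvector, with its value as the eigenvalue, and which restrict to a projection of rank $m(\alpha)$ on the orthogonal complement. All these matrices have trace $f(\alpha)$. Each $\Phi(\alpha)$ is isometric to one of finitely many complex Grassmannians, and $\Phi = \{0\}$ off a compact set.

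We check that $\Phi$ is lower semicontinuous. Let $h \in \Phi(\alpha)$ and $\alpha_i \rightarrow \alpha$. Since $K$ is compact and $\sigma$ is a local homeomorphism, we may pass to a subnet on which the marked vectors at $\alpha_i$ converge, with their values, to some of the marked vectors at $\alpha$. The remaining marked vectors at $\alpha$ come from boundary points of $K$, so their values are $0$ or $1$. Conjugate $h$ by unitaries tending to $1$ which carry the limiting vectors to the marked vectors at $\alpha_i$, and replace the eigenvalues on these vectors by their values. The resulting matrices $h_i$ converge to $h$ and are projections on the complement of the marked vectors. The numbers $\Tr h_i - f(\alpha_i)$ are integers tending to zero, so $h_i \in \Phi(\alpha_i)$ eventually.

Michael's Selection Theorem on $U^+$ now gives $h \in \M_N(C_c(U))$ with $h(\alpha) \in \Phi(\alpha)$ for all $\alpha$. By construction, $e^{2\pi i h} = u \oplus \lambda(u)^* \oplus 1$ and $\Tr h = f$. So $(u, \xi, (e^{2\pi i t h}))$ is a K-cycle with rank pair $(f, u)$.

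\emph{Step 2: a projection.} Let $b = (a - a^2)^{1/2} \in C_K$. The eigenvector conditions give
\[ h\rho(X) = \rho(\diag(a, 1 - a)X) \qquad \text{and} \qquad h - h^2 = \rho(\diag(b^2, b^2)) \]
for $X \in \M_2(C_K)$. The first identity holds pointwise when $X$ is diagonal, and follows in general by using a diagonal approximate unit. For $0 \leq y \leq 1$, put
\[ P_y = \begin{pmatrix} a & yb \\ yb & 1 - a \end{pmatrix} \qquad \text{and} \qquad p_y = h + \rho \begin{pmatrix} 0 & yb \\ yb & 0 \end{pmatrix}. \]
Then
\[ p_y\rho(X) = \rho(P_yX) \qquad \text{and} \qquad p_y - p_y^2 = \rho(P_y - P_y^2) = (1 - y^2)(h - h^2). \]
In particular, $p = p_1$ is a projection. As $(e^{2\pi i z} - 1)/(z - z^2)$ is entire, we also have $e^{2\pi i p_y} = 1 + \rho(e^{2\pi i P_y} - 1)$.

The loop $e^{2\pi i t p}$ is homotopic to the path $e^{2\pi i t h}$ followed by $y \mapsto e^{2\pi i p_y}$. The path $e^{2\pi i P_y}$ and the reverse of $\omega_t(u)$ are obtained by functional calculus in $u$ from two paths in $1 + \M_2(C_0(\T \setminus \{1\}))$ with the same endpoints. These are stably homotopic, since $\K^0(\T \setminus \{1\}) = 0$. Hence $[p]$ is the class of the K-cycle from Step 1. By Theorem \ref{thm:Rank},
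\[ x - [p] \in \pi^0_*(\Kt(U)). \]

\emph{Step 3: localizing the error.} Let $W_1$ be the interior of $K$, so that $C_K = C_0(W_1)$, and let
\[ W_2 = \{h \neq 0\} \setminus \big( \supp(b) \cup \sigma(\supp(b)) \big). \]
Over the open set $W_2$, the function $h$ is projection valued. Every orbit meets $\{h \neq 0\}$ by Lemma \ref{lem:NormalForm}(3), since for $\alpha \in K$, the numbers $a(\alpha)$ and $1 - a(\alpha)$ are eigenvalues of $h(\alpha)$ and $h(\sigma(\alpha))$, respectively. As $\supp(b) \subseteq W_1$, every orbit meets $W_1 \cup W_2$.

If $\sigma$ is defined and injective on an open set $W$, then $\Kt(W)$ and $\Kt(\sigma(W))$ have the same image in $\K_0(\cstar(E_U))$ by \eqref{eqn:Sequence}. Lemma \ref{lem:DimensionTwo}(3) therefore gives
\[ x = [p] + \pi^0_*(z_1) + \pi^0_*(z_2) \qquad \text{with } z_i \in \Kt(W_i). \]

\emph{Step 4: twisting by line bundles.} Let $W \subseteq U$ be open, let $p'$ be a projection over $\cstar(E_U)$, and let $\Psi$ be a $\ast$-homomorphism from $C_0(W)$ into the corner defined by $p'$. By Lemma \ref{lem:DimensionTwo}(2), each $z \in \Kt(W)$ is $[e] - [e_{11}]$ for a rank one projection $e$ over $W^+$ with $e(\infty) = e_{11}$. The unital extension of $\Psi$ takes $e$ to the projection
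\begin{equation}\label{eqn:Twist}
  p' \otimes e_{11} + (\Psi \otimes \operatorname{id})(e - e_{11}),
\end{equation}
whose class is $[p'] + \Psi_*(z)$. We use this construction twice.

First take $p' = p$, $z = z_1$, and $\Psi(d) = \rho(dP_1)$ for $d \in C_0(W_1)$. The projection $P_1$ has the unit section $(\sqrt{a}, \sqrt{1 - a})$, so $\Psi_* = \pi^0_*$. We obtain a projection $\tilde{p}$ of class $[p] + \pi^0_*(z_1)$. Let $\tilde{h}$ be its average over the gauge action. Averaging removes the off-diagonal corners of $\rho$, so $\tilde{h}$ is a matrix function on $U$. By \eqref{eqn:Twist}, $\tilde{h}(\alpha)$ is obtained from $h(\alpha) \otimes e_{11}$ by replacing $e_{11}$ with other rank one projections on some of the marked lines. In particular, $\tilde{h}(\alpha)$ is a non-zero projection for every $\alpha \in W_2$.

The class $z_2$ comes from $\Kt(W)$ for an open set $W$ with compact closure in $W_2$. By Lemma \ref{lem:DimensionTwo}(2), there is a continuous rank one projection $q \leq \tilde{h}$ on $\overline{W}$. For $d \in C_0(W)$, the positive element $(dq)^*(1 - \tilde{p})(dq)$ has gauge average zero, so it is zero. Thus $\Psi'(d) = dq$ maps $C_0(W)$ into the corner defined by $\tilde{p}$. We have $\Psi'_*(z) = \pi^0_*([q]z)$, and multiplication by the line bundle $[q]$ is an automorphism of $\Kt(W)$. So a second use of \eqref{eqn:Twist} gives a projection of class $[\tilde{p}] + \pi^0_*(z_2) = x$.
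\end{proof}

\begin{theorem}\label{thm:Order}
If $\dim E^0 \leq 2$, a class in $\K_0(\cstar(E))$ is positive if and only if it is tracially positive.
\end{theorem}

\begin{proof}
One direction is part of Theorem \ref{thm:RationalOrder}. The other follows from Lemmas \ref{lem:BoundaryDimension} and \ref{lem:HahnBanach} and Proposition \ref{prop:Projection}.
\end{proof}

\begin{example}\label{ex:Perforation}
Let $E^0 = E^1 = S^3$ and $r = s = \operatorname{id}$, so that $\cstar(E) = C(S^3 \times \T)$. Let $x = 1 + z$, where $z$ is a non-zero class of rank zero. Then $x$ is tracially positive, with $U = \partial E$. It is not positive, because every line bundle on $S^3 \times \T$ is trivial.
\end{example}

\begin{corollary}\label{cor:Minimal}
Suppose $\dim E^0 \leq 2$, and that $E^0$ is compact or $E$ is minimal. If $\tau_*(x) > 0$ for every non-zero trace $\tau$ on $\cstar(E)$, then $x \geq 0$. When $E$ is minimal, these classes and $0$ form the whole positive cone, and $\K_0(\cstar(E))$ is weakly unperforated.
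\end{corollary}

\begin{proof}
In both cases $\partial E$ is cocompact, and Theorem \ref{thm:Order} applies with $U = \partial E$. If $E$ is minimal, every non-zero projection is full, so every non-zero trace is strictly positive on it. This gives the description of the cone, which implies weak unperforation.
\end{proof}

This sharpens \cite[Corollary 7.3]{Schafhauser}, where the inequality should be strict for $x \neq 0$: Cantor minimal systems can have non-zero classes on which every trace vanishes.

In dimension one, the ordered group can be written entirely in terms of functions.

\begin{corollary}
If $\dim E^0 \leq 1$, then $\rk : \K_0(\cstar(E)) \rightarrow R(E_{\partial E})$ is an isomorphism. It takes the positive cone onto the set of classes $[f, u]$ such that $f \geq 0$ and every orbit meeting $\supp(f) \cup \supp(u)$ meets $\{f > 0\}$.
\end{corollary}

\begin{proof}
These pairs are exactly the rank pairs on the graphs $E_U$ whose first entry is full. A K-cycle for $E_U$ is also one for $E_{\partial E}$, so $\rk$ is compatible with the inclusions of the ideals $\cstar(E_U)$. Now apply Theorems \ref{thm:Rank} and \ref{thm:RationalOrder}, Lemma \ref{lem:HahnBanach}, and Proposition \ref{prop:Projection}.
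\end{proof}

\section{Totally Disconnected Graphs}

Suppose $E^0$ is totally disconnected. Then so is $\partial E$, and applying \eqref{eqn:Sequence} to $E$ and $E_{\partial E}$ gives
\[ \K_0(\cstar(E)) \cong \frac{C_c(E^0, \Z)}{(1 - \psi) \, C_c(E^0_\reg, \Z)} \cong \frac{C_c(\partial E, \Z)}{(1 - \sigma_*) \, C_c(\partial E \setminus E^0, \Z)} \]
as in \cite[Proposition 7.1]{Schafhauser}. The second isomorphism is composition with $r$. For $b \in C_c(E^1, \Z)$, write $s_*b(v) = \sum_{s(e) = v} b(e)$.

\begin{theorem}\label{thm:TotallyDisconnected}
Suppose $E^0$ is totally disconnected. For $x \in \K_0(\cstar(E))$, the following are equivalent:
\begin{enumerate}
  \item $x \geq 0$;
  \item $nx \geq 0$ for some $n \geq 1$;
  \item $x = [F]$ for some $F \in C_c(\partial E, \N)$;
  \item $x = [a - s_*b]$ for some $a \in C_c(E^0, \N)$ and $b \in C_c(E^1, \N)$ with $b \leq a \circ r$.
\end{enumerate}
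\end{theorem}

\begin{proof}
Clearly (3) implies (1), and (1) implies (2). Assume (1). By Theorem \ref{thm:RationalOrder} and Lemma \ref{lem:HahnBanach}, $x$ lifts to a class $x' \in \K_0(\cstar(E_U))$ whose rank has a representative $(f, u)$ as in Lemma \ref{lem:Spreading}. The interval $[-2\delta, 1 - \delta]$ has length greater than $1$, so arguments can be chosen continuously near each point. Patching over a partition into clopen sets gives a continuous choice $\theta \in C_c(U \setminus E^0, \R)$. By \eqref{eqn:Rounding}, $F = f - \theta + \sigma_*\theta$ belongs to $C_c(U, \N)$. Since $\rk(x') = [F, 1]$ and $\rk$ is injective, $x' = [F]$. This proves (3).

Assume (2), and write $x = [F]$ with $F \in C_c(\partial E, \Z)$. Applying the previous paragraph to $nx$ gives $g \in C_c(\partial E \setminus E^0, \Z)$ with $nF \geq g - \sigma_*g$. Let $g' = \lceil g/n \rceil$. Then
\[ F + \sigma_*g' \geq F + \sigma_*g/n \geq g/n. \]
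The left side is integer valued, so it is at least $g'$. Thus $F - g' + \sigma_*g'$ is a non-negative representative of $x$, and (3) holds.

For $a$ and $b$ as in (4), let $F_{a, b}(\alpha) = a(r(\alpha)) - b(\alpha_1)$, where $\alpha_1$ is the first edge of $\alpha$ and the last term is zero if $\alpha$ is a vertex. This function is non-negative. Its class is $[a - s_*b]$, because $\sigma_*$ takes $\alpha \mapsto b(\alpha_1)$ to $(s_*b) \circ r$. So (4) implies (3).

Finally, let $F \in C_c(\partial E, \N)$. It is an integer combination of the indicator functions of finitely many sets $Z(V)$, where each $V$ is compact and open in some $E^k$ with $k \leq n$. Choose compact open sets $L_k \subseteq E^k$ containing these sets, such that deleting the last edge maps $L_{k+1}$ into $L_k$, and put $L_{n+1} = \emptyset$. Then $F = \sum_k F_k$, where $F_k$ is the restriction of $F$ to $Z(L_k) \setminus Z(L_{k+1})$. On this set, $F$ is given by a function $g_k \in C(L_k, \N)$ of the initial segment of length $k$. Hence $\sigma_*^k F_k = F_{a_k, b_k}$, where
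\[ a_k(v) = \sum_{\beta \in L_k, \, s(\beta) = v} g_k(\beta) \qquad \text{and} \qquad b_k(e) = \sum_{\beta e \in L_{k+1}} g_k(\beta) \leq a_k(r(e)). \]
Summing over $k$ shows that (3) implies (4).
\end{proof}

\begin{corollary}
If $E^0$ is totally disconnected and every vertex is regular, the positive cone of $\K_0(\cstar(E))$ is the image of $C_c(E^0, \N)$.
\end{corollary}

\begin{proof}
In this case $[a] = [\psi(a)]$, and hence $[a - s_*b] = [s_*(a \circ r - b)]$.
\end{proof}

\end{document}
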